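\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=3cm,right=3cm,top=1in,bottom=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cp}{cap}

\title{A Brunn--Minkowski inequality for the weak-type\\ Hessian eigenvalue of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Rayleigh quotients of the $k$-Hessian eigenvalue and of the $k$-torsional rigidity, with the Lebesgue norm replaced by the corresponding weak norm. For all $1\le k\le n$ we prove that their infima on a convex domain of $\R^n$ can be computed on functions with convex sublevel sets, and that they satisfy the sharp Brunn--Minkowski inequality. The proof turns these minimum problems into a pointwise Bernoulli condition on the cylinder over the domain.
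\end{abstract}

\section{Introduction}

Several functionals of the calculus of variations behave like the volume under Minkowski addition. For the first Dirichlet eigenvalue of the Laplacian this was discovered by Brascamp and Lieb \cite{BL}, and for the torsional rigidity by Borell \cite{Bo}; see Colesanti \cite{Co} for the equality cases. Salani \cite{Sa05} obtained the corresponding inequality for the Monge--Amp\`ere eigenvalue.

Between these two operators lie the Hessian operators $\sigma_k(D^2u)$, $1\le k\le n$, where $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues. A $C^2$ function is {\em $k$-convex} if $\sigma_j(D^2u)\ge0$ for $1\le j\le k$. Let $\K^n$ be the class of compact convex bodies in $\R^n$, $n\ge2$, with $C^\infty$ boundary and positive principal curvatures. For $K\in\K^n$, let $\Phi_0^k(K)$ be the set of $k$-convex functions $u\in C^2(\inte K)\cap C(K)$ vanishing on $\partial K$. The Hessian energy and the Hessian eigenvalue (see Wang \cite{Wa}) are
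\begin{equation}\label{eq:strong}
E(u)=\int_{\{u<0\}}(-u)\,\sigma_k(D^2u)\,dx,\qquad
\lambda_k(K)=\inf_{0\ne u\in\Phi_0^k(K)}\frac{E(u)}{\|u\|_{L^{k+1}}^{k+1}} .
\end{equation}
With the $L^1$ norm in the denominator, the infimum is the reciprocal of the $k$-torsional rigidity.

For $k=2$ and $n=3$, convexity of the sublevel sets of the minimizers and the Brunn--Minkowski inequalities are due to Ma and Xu \cite{MX}, Liu, Ma and Xu \cite{LMX} and Salani \cite{Sa12}. Li, Ma and Salani \cite{LMS} extended them to $k=2$ in every dimension, and asked what happens for the other values of $k$. There is a real obstruction: Li, Ma, Qiu and Salani \cite{LMQS} found a convex domain of $\R^4$ whose $3$-Hessian torsion function has a nonconvex sublevel set. For the homogeneous equation $\sigma_k(D^2u)=0$ outside a convex body, on the other hand, convexity and the Brunn--Minkowski inequality hold for the intermediate $k$ as well; see Zhang, Zhang and Zhu \cite{ZZZ} and \cite{Hom}.

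We show that the obstruction disappears, for every $k$, when the norm in \eqref{eq:strong} is replaced by the weak norm. For $0<q\le k+1$ set
\begin{equation}\label{eq:weak}
\Lambda_{k,q}(K)=\inf_{0\ne u\in\Phi_0^k(K)}\frac{E(u)}{\|u\|_{q,\infty}^{k+1}},\qquad
\|u\|_{q,\infty}=\sup_{a>0}\,a\,|\{u\le-a\}|^{1/q}.
\end{equation}
We call $\Lambda_k=\Lambda_{k,k+1}$ the {\em weak-type Hessian eigenvalue}; the torsional rigidity corresponds to $q=1$. Put
\[
\gamma=\frac{k+1}{q}\ge1,\qquad \alpha=2k+n(\gamma-1).
\]
Then $\Lambda_{k,q}$ is homogeneous of order $-\alpha$, and $\Lambda_{k,q}(K)\ge\lambda_k(K)|K|^{1-\gamma}>0$. Directly from the definition, $\Lambda_{k,q}$ is an isocapacitary constant in the sense of Maz'ya \cite{Maz} (for Hessian operators see Xiao and Zhang \cite{XZ}):
\begin{equation}\label{eq:isocap}
\Lambda_{k,q}(K)=\inf_{L}\frac{\operatorname{Cap}_k(L,K)}{|L|^{\gamma}},\qquad
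\operatorname{Cap}_k(L,K)=\inf\{E(u):u\in\Phi_0^k(K),\ u\le-1\text{ on }L\},
\end{equation}
where $L$ runs over all compact subsets of $\inte K$ of positive measure. Our results are the following.

\begin{theorem}\label{thm:convex}
Let $1\le k\le n$, $0<q\le k+1$ and $K\in\K^n$. The infimum in \eqref{eq:weak} does not change if it is restricted to functions whose sublevel sets are all convex. The first infimum in \eqref{eq:isocap} does not change if it is restricted to $L\in\K^n$.
\end{theorem}

\begin{theorem}\label{thm:bm}
Let $1\le k\le n$, $0<q\le k+1$, $K_0,K_1\in\K^n$ and $t\in[0,1]$. Then
\begin{equation}\label{eq:bm}
\Lambda_{k,q}\bigl((1-t)K_0+tK_1\bigr)^{-1/\alpha}\ge(1-t)\,\Lambda_{k,q}(K_0)^{-1/\alpha}+t\,\Lambda_{k,q}(K_1)^{-1/\alpha}.
\end{equation}
In particular, $\Lambda_k^{-1/(2k)}$ is concave under Minkowski addition for every $k$. Equality holds if $K_0$ and $K_1$ are homothetic.
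\end{theorem}

To our knowledge, \eqref{eq:bm} is new even for the Laplacian. The weak-type eigenvalue is close to the usual one: we shall check that
\begin{equation}\label{eq:compare}
\lambda_k(K)\le\Lambda_k(K)\le e\,(k+1)\log(k+2)\,\lambda_k(K),
\end{equation}
with constants independent of $n$ and $K$. However, we do not prove the Brunn--Minkowski inequality for $\lambda_k$ itself, which remains open for $3\le k\le n-1$. Nor do we prove that homothety is the only case of equality in \eqref{eq:bm}.

Let us describe the method. An optimal set in \eqref{eq:isocap} formally solves a Bernoulli problem: $\sigma_{k-1}(\kappa)|DU|^{k+1}$ is constant on $\partial L$, where $\kappa$ denotes the principal curvatures and $U$ the capacitary potential. An upper bound on this quantity survives Minkowski addition, as Bianchini and Salani \cite{BS} showed for the $p$-Laplacian. But such a bound only concerns the derivative of the capacity with respect to the volume, whereas we need their ratio. The main point of the paper, Theorem \ref{thm:cylinder}, is that {\em the bound on the ratio in $K$ is equivalent to the pointwise bound in $K\times\R$}. This was suggested by the relation between the isoperimetric ratio of a domain and capillary surfaces in the cylinder over it, found by Giusti \cite{Gi}. No regularity of free boundaries is needed. Apart from classical facts, we use only the smooth solvability of $\sigma_k(D^2U)=0$ in convex rings, proved in \cite{ZZZ}.

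\section{Two convexity properties}

Let $S^d_{++}$ be the cone of positive definite symmetric $d\times d$ matrices. We write $T_{j-1}(X)=\partial\sigma_j/\partial X$ for the Newton tensor, with $\sigma_0=1$, $\sigma_{-1}=0$ and $T_{-1}=0$. Recall that
\begin{equation}\label{eq:newton}
\sigma_j(X+a\,zz^T)=\sigma_j(X)+a\,z^TT_{j-1}(X)z,\qquad \Tr T_{j-1}(X)=(d-j+1)\sigma_{j-1}(X),
\end{equation}
and that $\xi^TT_{j-1}(X)\xi=\sigma_{j-1}(X|_{\xi^\perp})$ for a unit vector $\xi$. The cone $\Gamma_j=\{\sigma_1>0,\dots,\sigma_j>0\}$ is the component of $\{\sigma_j>0\}$ containing $S^d_{++}$. By G{\aa}rding's theory \cite{Ga} it is convex and stable under addition of positive semidefinite matrices. A function is $k$-convex exactly when its Hessian lies in $\overline\Gamma_k$.

\subsection{The Interior Operator}

For $0\le j\le d$, $X\in S^d_{++}$, $z\in\R^d$ and $s>0$, define
\[
B_j(X,z,s)=\frac{z^TT_{j-1}(X)z+s^2\sigma_{j-1}(X)}{\sigma_j(X)}\ \ge0 .
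\]
This function is homogeneous of degree one, and $B_0=0$. The convexity statement below and its proof are taken from \cite[Lemmas 2.2 and 3.1]{ZZZ}.

\begin{lemma}\label{lem:B}
The function $B_j$ is convex in $(X,z,s)$ and nonincreasing in $X$. If $j\ge1$, and $X'$, $z'$ are the restriction of $X$ and the projection of $z$ to a hyperplane $\xi^\perp$, then
\[
B_j(X,z,s)\ge B_{j-1}(X',z',s).
\]
\end{lemma}

\begin{proof}
Let $j\ge1$ and $G(X,z)=z^TT_{j-1}(X)z/\sigma_j(X)$. By \eqref{eq:newton}, for $a>0$,
\[
a>G(X,z)\quad\Longleftrightarrow\quad X-a^{-1}zz^T\in\Gamma_j .
\]
The map $(z,a)\mapsto a^{-1}zz^T$ is convex in the matrix order. Hence $G$ is convex and nonincreasing in $X$. The same holds for
\[
B_j(X,z,s)=G(X,z)+\frac1{d-j+1}\sum_{i=1}^dG(X,se_i).
\]
For $|\xi|=1$ and every $i$ we have $\sigma_i(X+a\xi\xi^T)=\sigma_i(X)+a\sigma_{i-1}(X')$. This identity and its derivative in the direction $zz^T$ show that $B_j(X+a\xi\xi^T,z,s)\to B_{j-1}(X',z',s)$ as $a\to\infty$. The last assertion follows by monotonicity.
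\end{proof}

\subsection{The Boundary Operator}

Let $\omega_n$ be the volume of the unit ball of $\R^n$. For $m\ge0$, $X\in S^n_{++}$ and $s>0$, define
\[
\Theta_m(X,s)=\frac{\sigma_{k-1}(X^{-1})}{s^{k+1}}+\frac{m}{\omega_n\det X}.
\]

\begin{lemma}\label{lem:Theta}
The function $\Theta_m$ is convex, and nonincreasing in $X$ and in $s$. If $0<t<1$ and $m=m_0^{1-t}m_1^t$, then
\[
\Theta_m\bigl((1-t)X_0+tX_1,\,(1-t)s_0+ts_1\bigr)\le\Theta_{m_0}(X_0,s_0)^{1-t}\,\Theta_{m_1}(X_1,s_1)^{t}.
\]
\end{lemma}

\begin{proof}
A principal minor of $X^{-1}$ is the reciprocal of the determinant of a Schur complement of $X$. Schur complements are concave and nondecreasing in the matrix order, so each such minor is log-convex and nonincreasing. The same is true of $s^{-k-1}$. Summing over the minors with H\"older's inequality gives the displayed estimate, and $m_0=m_1$ gives convexity.
\end{proof}

\section{Convex Rings}

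In this section $N\ge2$ and $1\le k\le N$. Later $N$ will be $n$ or $n+1$.

\subsection{The Equation for the Support Function}

\begin{definition}
A {\em family} is a smooth function $h(\theta,\tau)$ on $\Sph^{N-1}\times[0,1]$ such that
\[
X:=\nabla^2h+hI>0,\qquad s:=h_\tau>0,
\]
where $\nabla$ is the covariant derivative on the sphere. It is a {\em supersolution} if $h_{\tau\tau}\ge B_{N-k}(X,\nabla s,s)$, and a {\em solution} if equality holds.
\end{definition}

By Lemma \ref{lem:B}, positive multiples and averages of supersolutions are supersolutions.

For a family, $h(\cdot,\tau)$ is the support function of a body $P_\tau\in\K^N$. The map $(\theta,\tau)\mapsto h\theta+\nabla h$ is a diffeomorphism onto $P_1\setminus\inte P_0$, with Jacobian $s\det X$. The {\em potential} of $h$ is the function $U$ equal to $\tau-1$ on $\partial P_\tau$ and to $-1$ on $P_0$. On the ring $DU=\theta/s$, and with $z=\nabla s$,
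\[
D^2U=\begin{pmatrix}s^{-1}X^{-1}&-s^{-2}X^{-1}z\\ -s^{-2}z^TX^{-1}&s^{-3}(z^TX^{-1}z-h_{\tau\tau})\end{pmatrix}.
\]
Expanding in principal minors gives (see \cite{LS} and \cite[Section 3.1]{ZZZ})
\begin{equation}\label{eq:support}
\sigma_k(D^2U)=\frac{\sigma_{k-1}(X^{-1})}{s^{k+2}}\bigl(B_{N-k}(X,\nabla s,s)-h_{\tau\tau}\bigr).
\end{equation}

\begin{theorem}[{\cite[Proposition 3.2]{ZZZ}}]\label{thm:ring}
Let $1\le k<N$ and $P,Q\in\K^N$ with $P\subset\inte Q$. There is a unique $U\in C^\infty(Q\setminus\inte P)$ with $D^2U\in\partial\Gamma_k$, $U=-1$ on $\partial P$ and $U=0$ on $\partial Q$. Its gradient does not vanish, and its level hypersurfaces are convex with positive principal curvatures.
\end{theorem}

Thus $U$ is the potential of a solution $h$ with $h(\cdot,0)=h_P$ and $h(\cdot,1)=h_Q$. We call $h$ and $U$ the solution and the potential {\em of the ring} $(P,Q)$. For $k=N$ we take $h=(1-\tau)h_P+\tau h_Q$, and again $D^2U\in\partial\Gamma_k$. The following comparison is the usual level set method, as in \cite{CS,ZZZ}.

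\begin{lemma}\label{lem:comparison}
Let $h$ be the solution of $(P,Q)$, and let $\tilde h$ be a supersolution with $\tilde h(\cdot,0)\le h_P$ and $\tilde h(\cdot,1)\le h_Q$. Then $\tilde h\le h$.
\end{lemma}

\begin{proof}
Let $\tilde U$ be the potential of $\tilde h$ and $\tilde Q\subset Q$ its outer body. On the boundary of $\inte\tilde Q\setminus P$ we have $U\le\tilde U$. At an interior maximum of $U+\varepsilon|x|^2-\tilde U$ we would have $D^2\tilde U\ge D^2U+2\varepsilon I\in\Gamma_k$, while $\sigma_k(D^2\tilde U)\le0$ by \eqref{eq:support}. Letting $\varepsilon\to0$ gives $U\le\tilde U$ on $\tilde Q$, which is the claim.
\end{proof}

\subsection{The Energy of a Ring}

For a family $h$, set
\[
\mathcal E(h)=\frac1k\int_0^1\!\!\int_{\Sph^{N-1}}\frac{\sigma_{N-k}(X)}{s^{k}}\,d\theta\,d\tau,\qquad
\mu=\frac{\sigma_{N-k}(X)}{s^{k+1}}=\frac{\sigma_{k-1}(X^{-1})}{s^{k+1}}\det X .
\]
When $h$ is the solution of $(P,Q)$ we write $C(P,Q)=\mathcal E(h)$. Let
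\[
\mathcal Lf=\Tr\bigl(T_{N-k-1}(X)(\nabla^2f+fI)\bigr).
\]
Since $X$ is a Codazzi tensor, $T=T_{N-k-1}(X)$ is divergence free and $\mathcal L$ is self-adjoint. Using $\Tr T=k\sigma_{N-k-1}(X)$, we compute
\begin{align*}
\mu_\tau&=s^{-k-1}\Tr(T\nabla^2s)+ks^{-k}\sigma_{N-k-1}-(k+1)s^{-k-2}\sigma_{N-k}\,h_{\tau\tau},\\
\tfrac1k\mathcal L(s^{-k})&=-s^{-k-1}\Tr(T\nabla^2s)+s^{-k}\sigma_{N-k-1}+(k+1)s^{-k-2}\,\nabla s^T\,T\,\nabla s .
\end{align*}
Therefore
\begin{equation}\label{eq:flux}
\mu_\tau+\frac1k\mathcal L(s^{-k})=(k+1)\frac{\mu}{s}\bigl(B_{N-k}(X,\nabla s,s)-h_{\tau\tau}\bigr).
\end{equation}

For a function $w$ on a domain of $\R^N$ we abbreviate
\[
b[w]=Dw^T\,T_{k-1}(D^2w)\,Dw .
\]
At regular points $b[w]=\sigma_{k-1}(\kappa)|Dw|^{k+1}$, where $\kappa$ denotes the curvatures of the level set. In particular $b[\phi(w)]=\phi'(w)^{k+1}b[w]$ for nondecreasing $\phi$. Since $k\sigma_k(D^2w)=\operatorname{div}(T_{k-1}(D^2w)Dw)$, we have
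\begin{equation}\label{eq:parts}
E(w)=\frac1k\int_{\{w<0\}}b[w]\,dx
\end{equation}
whenever $w$ is $C^{1,1}$ on a body and nonnegative on its boundary.

\begin{lemma}\label{lem:energy}
Let $P,Q\in\K^N$ with $P\subset\inte Q$.
\begin{enumerate}
\item[(a)] If $\tilde h$ is a supersolution with $\tilde h(\cdot,0)=h_P$ and $\tilde h(\cdot,1)\le h_Q$, then $C(P,Q)\le\mathcal E(\tilde h)$.
\item[(b)] For every $\varepsilon>0$ there is $u\in\Phi_0^k(Q)$, with convex sublevel sets, such that $u=-1$ on $P$ and $E(u)\le(1+\varepsilon)\,C(P,Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h$ be the solution of $(P,Q)$. By Lemma \ref{lem:comparison}, $\varphi=h-\tilde h\ge0$, and $\varphi(\cdot,0)=0$. For $0\le r\le1$ the family $\tilde h+r\varphi$ is a supersolution. Computing $s$, $\mu$ and $\mathcal L$ on this family, we get from \eqref{eq:flux}
\begin{align*}
\frac{d}{dr}\mathcal E(\tilde h+r\varphi)&=\iint\Bigl(\frac1ks^{-k}\mathcal L\varphi-\mu\varphi_\tau\Bigr)d\theta\,d\tau\\
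&=\iint\varphi\Bigl(\frac1k\mathcal L(s^{-k})+\mu_\tau\Bigr)d\theta\,d\tau-\int(\mu\varphi)(\theta,1)\,d\theta\le0 .
\end{align*}

(b) Choose a smooth convex $\phi$ on $[-1,0]$, equal to $-1$ near $-1$, with $\phi(0)=0$ and $(\phi')^{k+1}\le1+\varepsilon$. Let $U$ be the potential of $(P,Q)$. Then $u=\phi(U)$ is smooth and $k$-convex on $Q$, and by \eqref{eq:parts}
\[
E(u)\le\frac{1+\varepsilon}{k}\int_{Q\setminus P}b[U]\,dx=\frac{1+\varepsilon}{k}\iint\mu\,s\,d\theta\,d\tau=(1+\varepsilon)\,C(P,Q).\qedhere
\]
\end{proof}

\section{A Bernoulli Problem on the Cylinder}

From now on $1\le k\le n$ and $N=n+1$.

\begin{theorem}\label{thm:cylinder}
Let $K\in\K^n$, $c>0$ and $m\ge0$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a $k$-convex $u\in C^2(\inte K)\cap C(K)$, with $u\ge0$ on $\partial K$, such that
\[
E(u)+m<c\,|\{u\le-1\}|.
\]
\item[(ii)] There are $P,Q\in\K^{n+1}$, with $P\subset\inte Q$ and $Q\subset\inte K\times\R$, such that the solution of $(P,Q)$ satisfies $\Theta_m(X,s)<c$ at $\tau=0$. In terms of the potential,
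\[
\sigma_{k-1}(\kappa)\,|DU|^{k+1}+\frac m{\omega_n}\,\sigma_n(\kappa)<c\qquad\text{on }\partial P .
\]
\item[(iii)] There is $L\in\K^n$, with $L\subset\inte K$, such that $C(L,K)+m<c\,|L|$.
\end{enumerate}
\end{theorem}

For $m=0$ this says that $\Lambda_k(K)$ is the Bernoulli constant $\inf_{(P,Q)}\max_{\partial P}\sigma_{k-1}(\kappa)|DU|^{k+1}$ of $K\times\R$. The implication (iii)$\Rightarrow$(i) is Lemma \ref{lem:energy}(b). We prove the other two.

\subsection{Proof that (ii) Implies (iii)}

Let $h$ be the solution of $(P,Q)$, and let $h'$ be its restriction to the equator $\Sph^{n-1}=\{\theta_N=0\}$. Then $h'$ is a family in $\R^n$, whose bodies are the projections of those of $h$. Its matrix $X'$ is the restriction of $X$ to the tangent space of the equator. By the last part of Lemma \ref{lem:B}, $h'$ is a supersolution. If $L$ is the projection of $P$, Lemma \ref{lem:energy}(a) gives
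\begin{equation}\label{eq:proj}
C(L,K)\le\mathcal E(h').
\end{equation}

We integrate \eqref{eq:flux} against $\theta_N$ on the hemisphere $\Sph^n_+=\{\theta_N>0\}$. We have $\mathcal L\theta_N=0$. On the equator, $\theta_N=0$, $\nabla\theta_N=e_N$ is the inner conormal, and $e_N^TT_{n-k}(X)e_N=\sigma_{n-k}(X')$. Green's formula yields
\[
\frac{d}{d\tau}\int_{\Sph^n_+}\theta_N\,\mu\,d\theta=-\frac1k\int_{\Sph^n_+}\theta_N\,\mathcal L(s^{-k})\,d\theta=-\frac1k\int_{\Sph^{n-1}}\frac{\sigma_{n-k}(X')}{s^k}\,d\theta .
\]
We integrate in $\tau$ and drop the positive term at $\tau=1$. Since (ii) says that $\mu<c\det X-m/\omega_n$ at $\tau=0$, we obtain
\[
\mathcal E(h')\le\int_{\Sph^n_+}\theta_N\,\mu(\theta,0)\,d\theta<\int_{\Sph^n_+}\theta_N\Bigl(c\det X(\theta,0)-\frac m{\omega_n}\Bigr)d\theta=c\,|L|-m .
\]
Together with \eqref{eq:proj}, this is (iii). \qed

\subsection{A Cutting Lemma}

Let $\Omega\in\K^N$, and let $\mathcal A$ be the set of $k$-convex functions $V\in C^\infty(\Omega)$ that are positive on $\partial\Omega$. Fix a smooth convex function $\chi$ on $\R$ with $\chi(r)=r_+$ for $|r|\ge1$, and put $\chi_\eta(r)=\eta\chi(r/\eta)$. Then $0\le\chi_\eta'\le1$ and $r_+\le\chi_\eta(r)\le r_++\eta$. The next lemma is a Hessian form of the comparison by which one derives the free boundary condition for the functional of Alt and Caffarelli \cite{AC}.

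\begin{lemma}\label{lem:cut}
Let $V\in\mathcal A$, and let $D$ be either $\Omega$ or a closed ball in $\inte\Omega$. Let $\psi\in C^\infty(D)$ be $k$-convex, with $\psi<0$ on $D$ and $\psi<V$ on $\partial D$. Define $V^\eta=V+\chi_\eta(\psi-V)$ on $D$, and $V^\eta=V$ elsewhere. For all small $\eta>0$ we have $V^\eta\in\mathcal A$,
\[
\max\{V,\psi\}\le V^\eta\le\max\{V,\psi\}+\eta\quad\text{on }D,
\]
and
\[
E(V^\eta)\le E(V)-\int_{D\cap\{V=-1\}\cap\{\psi>-1+\eta\}}b[\psi]\,dx .
\]
\end{lemma}

\begin{proof}
The pointwise bounds follow from those on $\chi_\eta$. For $r\le0$ let $V_r=V+\chi_\eta(\psi+r-V)$ on $D$, and $V_r=V$ elsewhere. Thus $V_0=V^\eta$, and $V_r=V$ for very negative $r$. All the functions $V_r-V$ are supported in $D\cap\{\psi\ge V-\eta\}$. For small $\eta$ this is a compact subset of $\inte D$, on which $V_r\le\psi+2\eta<0$. Moreover
\[
D^2V_r=(1-\chi_\eta')D^2V+\chi_\eta'D^2\psi+\chi_\eta''\,(D\psi-DV)(D\psi-DV)^T\in\overline\Gamma_k .
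\]
So $V_r\in\mathcal A$, and the set $\{V_r<0\}$ does not depend on $r$. Integrating by parts twice,
\[
-\frac{d}{dr}E(V_r)=(k+1)\int_D\chi_\eta'\,\sigma_k(D^2V_r)\,dx,
\]
and the integrand is nonnegative. Almost everywhere on $\{V=-1\}$ we have $DV=0$ and $D^2V=0$. At such points \eqref{eq:newton} gives
\[
(k+1)\chi_\eta'\,\sigma_k(D^2V_r)\ge(k+1)(\chi_\eta')^{k}\chi_\eta''\,b[\psi]=\frac{\partial}{\partial r}\Bigl(\chi_\eta'(\psi+r+1)^{k+1}\Bigr)\,b[\psi].
\]
It remains to integrate over $r\le0$, noting that $\chi_\eta'(\psi+1)=1$ where $\psi>-1+\eta$.
\end{proof}

\subsection{Proof that (i) Implies (ii)}

The inequality in (i) is strict, so we may slightly increase $m$ and decrease $c$. Thus we may assume $m>0$, and it suffices to find a ring with $\Theta_m(X,s)\le c$ at $\tau=0$.

\subsubsection{Passing to the Cylinder}

Let $F_0=\{u\le-1\}$. We mollify $(1+2\delta)u+\delta$, with $\delta>0$ small. Since $\overline\Gamma_k$ is convex, this gives a smooth $k$-convex function $w$ on a convex body $K'\subset\inte K$ containing $F_0$, with
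\[
w>0\ \text{ on }\partial K',\qquad w<-1\ \text{ on }F_0,\qquad E(w)+m<c\,|F_0| .
\]
For $H>0$ define
\[
V_H(x,y)=w(x)+\chi(|y|-H-1),\qquad F=F_0\times[-H,H].
\]
Then $V_H$ is smooth and $k$-convex on $K'\times\R$, $V_H<-1$ on $F$, and $E(V_H)=2HE(w)+O(1)$ as $H\to\infty$. Choose $\Omega\in\K^N$ such that $\{V_H\le0\}\subset\inte\Omega$ and $\Omega\subset\inte K'\times\R$. Then $V_H\in\mathcal A$.

For compact $Z\subset F$ and nonempty compact convex $M\subset\R^N$, set
\begin{gather*}
\cp(Z)=\inf\{E(V):V\in\mathcal A,\ V<-1\text{ on }Z\},\qquad
W(M)=\frac1{\omega_n}\int_{\Sph^n}h_M\,d\theta\ge0,\\
J(M)=\cp(F\cap M)+m\,W(M)-c\,|F\cap M| .
\end{gather*}
Let $\widehat F\subset\inte\Omega$ be the convex hull of $F$. Since $\int_{\Sph^n}|\theta_N|\,d\theta=2\omega_n$, we have $W(\widehat F)=2H+O(1)$. Hence
\[
J(\widehat F)\le2H\bigl(E(w)+m-c|F_0|\bigr)+O(1).
\]
We fix $H$, and with it $\Omega$, so that $J(\widehat F)<0$.

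\subsubsection{A Minimal Convex Body}

Consider the nonempty compact convex sets $M\subset\widehat F$ with $J(M)\le J(\widehat F)$. The intersection of a decreasing sequence of such sets is again one, because $\cp$ is monotone and the other two terms of $J$ converge. The intersection of a chain of compact sets is the intersection of a decreasing sequence taken from it. By Zorn's lemma, there is such a set $M$ that is minimal under inclusion. Since $J(M)<0$, it has positive volume.

Choose bodies $M_i\in\K^N$ in $\inte\Omega$ decreasing to $M$. Let $h^i$ and $U_i$ be the solution and the potential of $(M_i,\Omega)$. By Lemma \ref{lem:comparison}, $h^i$ decreases to a function $h$, and $h(\cdot,0)=h_M$. For each $\tau$, $h(\cdot,\tau)$ is a support function and the convergence is uniform in $\theta$. Define
\[
s_M(\theta)=\inf_{0<\tau\le1}\frac{h(\theta,\tau)-h_M(\theta)}{\tau}\ \ge0 .
\]
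We extend support functions to $\R^N$ by homogeneity. By Alexandrov's theorem, $h_M$ has a second order Taylor expansion at almost every $\theta\in\Sph^n$. Let $X_M(\theta)\ge0$ be its Hessian there, restricted to $\theta^\perp$.

\subsubsection{The Bernoulli Inequality Almost Everywhere}

\begin{lemma}\label{lem:ae}
At every $\theta_0\in\Sph^n$ where $X_M$ is defined, $X_M>0$, $s_M>0$ and $\Theta_m(X_M,s_M)\le c$.
\end{lemma}

\begin{proof}
Since $m>0$, it is enough to prove that $\Theta_m(R,a)\le c$ for every matrix $R>X_M(\theta_0)$ and every number $a>s_M(\theta_0)$. Suppose instead that $\Theta_m(R,a)>c$. We shall cut a cap from $M$ without increasing $J$.

\smallskip
{\em Step 1: a test function.} Choose coordinates $x=(x',x_N)$ in which $\theta_0=e_N$ and the support point $Dh_M(\theta_0)$ is the origin. Take $R_1$ and $a_1$ with $X_M(\theta_0)<R_1<R$ and $s_M(\theta_0)<a_1<a$. There are $\tau_0\in(0,1]$ and $\delta>0$ such that, for $p\in\R^n$ with $|p|\le\delta$,
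\begin{equation}\label{eq:taylor}
h_M(p,1)\le\tfrac12p^TR_1p,\qquad h\bigl((p,1),\tau_0\bigr)\le h_M(p,1)+a_1\tau_0 .
\end{equation}
Consider the convex function
\[
\ell(x)=\max_{|p|\le\delta}\bigl\{x'\cdot p+x_N-\tfrac12p^TRp\bigr\},
\]
and let $\ell_1$ be defined in the same way with $R_1$ in place of $R$. Then $\ell\le\ell_1$, with equality only where $x'=0$. By \eqref{eq:taylor}, $\ell_1\le0$ on $M$. Hence $\ell<0$ on $M\setminus\{0\}$. Near the origin the maximum is attained at $p=R^{-1}x'$, and
\begin{equation}\label{eq:quadratic}
\ell(x)=x_N+\tfrac12x'^TR^{-1}x' .
\end{equation}

Let $D\subset\inte\Omega$ be a closed ball centered at the origin and not containing $M$. Put
\[
\beta=\min_D\frac{b[\ell]}{a^{k+1}},\qquad
\beta'=\min_D\frac{(1+|R^{-1}x'|^2)^{-(N+1)/2}}{\omega_n\det R}.
\]
As $D$ shrinks, $\beta+m\beta'\to\Theta_m(R,a)$. We take $D$ so small that $|R^{-1}x'|<\delta$ and $\ell_1<a_1\tau_0/2$ on $D$, and
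\begin{equation}\label{eq:beta}
\beta+m\beta'>c .
\end{equation}

On $\partial D$ we have $\ell/a<(\ell_1)_+/a_1$. This is clear where $\ell\ne0$. Where $\ell=0$, we have $x'\ne0$ and therefore $\ell_1>0$. So we can choose $\zeta\in(0,1/4)$ such that
\[
\frac\ell a+3\zeta<\frac{(\ell_1)_+}{a_1}\ \text{ on }\partial D,\qquad M\cap\{\ell\ge-a\zeta\}\subset\inte D .
\]
Define
\[
\psi=-1+\zeta+\frac\ell a,\qquad M'=M\cap\{\psi\le-1\}.
\]
On $D$ the function $\psi$ is smooth, convex and negative. The set $M'$ is nonempty, compact and convex. It does not contain the origin, and $M\setminus M'\subset D$.

\smallskip
{\em Step 2: a barrier on $\partial D$.} Suppose that $x\in\Omega$ and $\tau=U_i(x)+1\le\tau_0$. The function $h^i$ is convex in $\tau$, because $B_{N-k}\ge0$. By \eqref{eq:taylor}, for $|p|\le\delta$,
\[
x\cdot(p,1)\le h^i\bigl((p,1),\tau\bigr)\le\tfrac12p^TR_1p+a_1\tau+\varepsilon_i,
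\]
where $\varepsilon_i\to0$ does not depend on $x$ or $p$. It follows that $U_i+1\ge\min\{\tau_0,(\ell_1-\varepsilon_i)_+/a_1\}$ on $\Omega$. Fix $i$ with $\varepsilon_i<a_1\zeta$. Then $\psi<U_i-\zeta$ on $\partial D$. The function
\[
\Psi=-1+\chi_{\zeta/2}(U_i+1-\zeta)\ \ge\ U_i-\zeta
\]
is smooth, $k$-convex and negative on $\Omega$. It equals $-1$ on $M$, and $\Psi>\psi$ on $\partial D$.

\smallskip
{\em Step 3: the gain in capacity.} Let $V\in\mathcal A$ with $V<-1$ on $F\cap M$. Apply Lemma \ref{lem:cut} to $V$ and $\Psi$ on $\Omega$, with a small parameter. This gives $V_1\in\mathcal A$ with
\[
E(V_1)\le E(V),\qquad V_1\ge\Psi,\qquad V_1=-1\ \text{ on }F\cap M .
\]
Now apply the lemma to $V_1$ and $\psi$ on $D$. The resulting function $V_1^\eta$ is at most $-1+\eta$ on $F\cap M'$, so $V_1^\eta/(1-2\eta)$ is a competitor for $\cp(F\cap M')$. Therefore
\[
(1-2\eta)^{k+1}\cp(F\cap M')\le E(V)-\beta\,\bigl|F\cap M\cap\{\psi>-1+\eta\}\bigr| .
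\]
Letting $\eta\to0$ and taking the infimum over $V$, we get
\begin{equation}\label{eq:gain1}
\cp(F\cap M')\le\cp(F\cap M)-\beta\,|F\cap(M\setminus M')| .
\end{equation}

{\em Step 4: the gain in mean width.} Let $x\in M\setminus M'$ and $p=R^{-1}x'$. By \eqref{eq:quadratic}, and since $\ell\le-a\zeta$ on $M'$,
\[
h_M(p,1)\ge\ell(x)+\tfrac12p^TRp,\qquad h_{M'}(p,1)\le-a\zeta+\tfrac12p^TRp .
\]
On $M\setminus M'$ the function $\ell+a\zeta$ is positive and has slope one in $x_N$. Taking the supremum over $x_N$, we see that $(h_M-h_{M'})(p,1)$ is at least the length of the vertical section of $M\setminus M'$ over $x'$. In the coordinates $p$ we have $f(\theta)\,d\theta=f(p,1)(1+|p|^2)^{-(N+1)/2}dp$ for every one-homogeneous $f$, and $dp=dx'/\det R$. Hence
\begin{equation}\label{eq:gain2}
W(M')\le W(M)-\beta'\,|M\setminus M'| .
\end{equation}

By \eqref{eq:beta}, \eqref{eq:gain1} and \eqref{eq:gain2},
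\[
J(M')\le J(M)-(\beta+m\beta'-c)\,|F\cap(M\setminus M')|\le J(M).
\]
This contradicts the minimality of $M$.
\end{proof}

\subsubsection{Regularization}

Place the origin in $\inte M$. Let $\varrho$ be a smooth probability density on $SO(N)$, supported near the identity. For a function $f$ on $\Sph^n$ write
\[
\bar f(\theta)=\int_{SO(N)}f(g^{-1}\theta)\,\varrho(g)\,dg .
\]
Then $\bar h_M$ and $\bar h_\Omega$ are smooth support functions of bodies $P\subset\inte Q$, with $Q\in\K^N$. If the support of $\varrho$ is small enough, $Q\subset\inte K\times\R$. Fatou's lemma, applied to the nonnegative second difference quotients of $h_M$, gives at every $\theta$
\begin{equation}\label{eq:fatou}
\nabla^2h_P+h_PI\ \ge\ \int g\,X_M(g^{-1}\theta)\,g^{-1}\varrho(g)\,dg\ >0 .
\end{equation}
In particular $P\in\K^N$. Let $h^*$ be the solution of $(P,Q)$, with quantities $X^*$ and $s^*$.

Rotations preserve solutions. By Lemma \ref{lem:B} and Jensen's inequality, $r\,\overline{h^i}$ is a supersolution for every $r>0$. If $r<1$ and $i$ is large, its values at $\tau=0$ and $\tau=1$ are at most $h_P$ and $h_Q$. Lemma \ref{lem:comparison} gives $h^*\ge r\,\overline{h^i}\ge r\bar h$. Letting $r\to1$, we find $h^*(\cdot,\tau)\ge h_P+\tau\bar s_M$, so that
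\begin{equation}\label{eq:speed}
s^*(\cdot,0)\ge\bar s_M .
\end{equation}
By \eqref{eq:fatou}, \eqref{eq:speed}, Lemma \ref{lem:Theta} and Lemma \ref{lem:ae}, at $\tau=0$ we have
\[
\Theta_m(X^*,s^*)\le\int\Theta_m\bigl(X_M(g^{-1}\theta),s_M(g^{-1}\theta)\bigr)\varrho(g)\,dg\le c .
\]
The proof of Theorem \ref{thm:cylinder} is complete. \qed

\section{Proof of Theorem \ref{thm:convex}}\label{sec:convex}

Let $A>\Lambda_{k,q}(K)$. Multiplying a test function by a constant, we find $u\in\Phi_0^k(K)$ with $E(u)<Av^\gamma$, where $v=|\{u\le-1\}|>0$. Set
\begin{equation}\label{eq:cm}
c=\gamma Av^{\gamma-1},\qquad m=(\gamma-1)Av^{\gamma}\ge0 .
\end{equation}
The line $y\mapsto cy-m$ is tangent at $y=v$ to the convex function $Ay^\gamma$. Thus
\begin{equation}\label{eq:tangent}
cv-m=Av^\gamma,\qquad cy-m\le Ay^\gamma\quad\text{for all }y\ge0 .
\end{equation}
The first relation shows that Theorem \ref{thm:cylinder}(i) holds. By (iii) and the second relation, there is $L\in\K^n$ with $C(L,K)<A|L|^\gamma$. Lemma \ref{lem:energy}(b) gives $\tilde u\in\Phi_0^k(K)$, with convex sublevel sets and equal to $-1$ on $L$, such that
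\[
\operatorname{Cap}_k(L,K)\le E(\tilde u)<A\,|L|^\gamma\le A\,\|\tilde u\|_{q,\infty}^{k+1}.
\]
Since $A>\Lambda_{k,q}(K)$ was arbitrary, both assertions follow. \qed

\medskip
We can now verify the comparison with the usual eigenvalue, by Maz'ya's truncation argument.

\begin{proof}[Proof of \eqref{eq:compare}]
The first inequality follows from Chebyshev's inequality. For the second, Theorem \ref{thm:cylinder} with $m=0$ and Lemma \ref{lem:energy}(b) show that $E(w)\ge\Lambda_k(K)\,|\{w\le-1\}|$ for every $k$-convex $w\in C^2(\inte K)\cap C(K)$ that is nonnegative on $\partial K$. Let $u\in C^\infty(\inte K)\cap C^{1,1}(K)$ be the eigenfunction, and let $0<a'<a$. We take for $w$ a multiple of $a'-a+\chi_\eta(u+a)$ and let $\eta\to0$. By \eqref{eq:parts},
\[
\Lambda_k(K)\,(a-a')^{k+1}\,|\{u\le-a\}|\le\frac1k\int_{\{a'<|u|\le a\}}b[u]\,dx .
\]
Choose $a'=a/(k+2)$ and integrate with respect to $da/a$:
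\[
\Lambda_k(K)\Bigl(\frac{k+1}{k+2}\Bigr)^{k+1}\frac{1}{k+1}\int_K|u|^{k+1}dx\le\log(k+2)\,E(u).
\]
Since $\bigl(\frac{k+2}{k+1}\bigr)^{k+1}\le e$, this gives \eqref{eq:compare}.
\end{proof}

\section{Proof of Theorem \ref{thm:bm}}

Let $0<t<1$ and $K_t=(1-t)K_0+tK_1$. We first show that the pointwise condition on the cylinder is stable under Minkowski addition.

\begin{proposition}\label{prop:sum}
Suppose that the conditions of Theorem \ref{thm:cylinder} hold for $(K_0,c_0,m_0)$ and for $(K_1,c_1,m_1)$. Then they hold for $(K_t,c,m)$, where $c=c_0^{1-t}c_1^t$ and $m=m_0^{1-t}m_1^t$.
\end{proposition}

\begin{proof}
For $i=0,1$, let $(P_i,Q_i)$ be a ring as in (ii), with solution $h^i$. Set $P=(1-t)P_0+tP_1$ and $Q=(1-t)Q_0+tQ_1\subset\inte K_t\times\R$, and let $h$ be the solution of $(P,Q)$. The family $(1-t)h^0+th^1$ is a supersolution with the same boundary values as $h$. By Lemma \ref{lem:comparison} it lies below $h$. At $\tau=0$ we therefore have
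\[
X=(1-t)X_0+tX_1,\qquad s\ge(1-t)s_0+ts_1 .
\]
Lemma \ref{lem:Theta} gives $\Theta_m(X,s)\le\Theta_{m_0}(X_0,s_0)^{1-t}\,\Theta_{m_1}(X_1,s_1)^t<c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bm}]
Write $\Lambda=\Lambda_{k,q}$, and let $A_i>\Lambda(K_i)$ for $i=0,1$. As in Section \ref{sec:convex}, there is $v_i>0$ such that Theorem \ref{thm:cylinder}(i) holds on $K_i$, with the constants $c_i,m_i$ obtained from $A_i,v_i$ by \eqref{eq:cm}. The geometric means $c$ and $m$ of Proposition \ref{prop:sum} are again given by \eqref{eq:cm}, with
\[
A=A_0^{1-t}A_1^t,\qquad v=v_0^{1-t}v_1^t .
\]
By that proposition and \eqref{eq:tangent}, there is $L\in\K^n$ with $C(L,K_t)<c|L|-m\le A|L|^\gamma$. Hence $\Lambda(K_t)<A$ by Lemma \ref{lem:energy}(b). Letting $A_i\to\Lambda(K_i)$, we obtain
\begin{equation}\label{eq:mult}
\Lambda\bigl((1-t)K_0+tK_1\bigr)\le\Lambda(K_0)^{1-t}\Lambda(K_1)^t .
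\end{equation}

Now let $r_i=\Lambda(K_i)^{-1/\alpha}$ and $r=(1-t)r_0+tr_1$. By homogeneity $\Lambda(K_i/r_i)=1$. The body $K_t/r$ is the Minkowski combination of $K_0/r_0$ and $K_1/r_1$ with parameter $tr_1/r$. So \eqref{eq:mult} gives $\Lambda(K_t/r)\le1$, that is, $\Lambda(K_t)^{-1/\alpha}\ge r$. This is \eqref{eq:bm}. For homothetic bodies, equality follows from homogeneity and translation invariance.
\end{proof}

\begin{remark}\rm
By Section \ref{sec:convex} and Lemma \ref{lem:energy}(b), $\Lambda_{k,q}(K)=\inf_{L\in\K^n}C(L,K)/|L|^\gamma$. By Lemma \ref{lem:energy}(a), this is nonincreasing in $K$. A monotone, homogeneous and translation invariant functional extends continuously to all convex bodies with interior, and \eqref{eq:bm} holds for the extension. Hadwiger's theorem on rotation means \cite[Section 3.3]{Sch} then gives an Urysohn inequality: for all $1\le k\le n$ and $0<q\le k+1$, balls minimize $\Lambda_{k,q}$ among convex bodies of given mean width.
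\end{remark}

\end{document}
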